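\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{A Constant-Factor Approximation Algorithm for\\ $H_2$-Optimal Model Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{$H_2$-optimal model reduction problem} asks for the stable linear system of order $k$
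whose impulse response is closest to that of a given system in the least-squares sense.
Equivalently, it asks for a best rational approximation in the Hardy space $H^2$. The problem has
been studied since the 1960s. The efficient methods in use find stationary points or optimize a
different norm, and the known global methods take exponential time.

We give a deterministic polynomial-time algorithm whose error is within an \emph{absolute constant
factor} of the global optimum. It applies to every stable system with one input and one output,
and it returns a stable system of order at most $k$. No assumption is made on the location,
separation, or multiplicity of the poles beyond stability. We also obtain the factor $1+\eps$ with
order $O(k/\eps)$.

Our approach adapts an idea of Hegde, Indyk, and Schmidt from compressive sensing: when exact
projection onto a model is out of reach, alternate between an approximate minimization oracle and
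a boosted approximate maximization oracle. Each of our two oracles misses the target order.
Together they halve the excess order in every round without accumulating error.
\end{abstract}

\section{Introduction}

A linear system with one input and one output is described by its \emph{impulse response}
$h_t=c^TA^tx_0$, $t\ge0$. The system is \emph{stable} if the eigenvalues of $A$, its \emph{poles},
lie in the open unit disk. Its \emph{order} is the least possible dimension of $A$, and its
\emph{$H_2$-norm} is $(\sum_t\abs{h_t}^2)^{1/2}$. Systems that come from circuits, discretized
differential equations, or measured data often have very high order, and one would like to replace
them by small ones.

Let $\M_k$ be the set of stable systems of order at most $k$. Given a stable system $f$ of order
$n$, we want to find $r\in\M_k$ such that
\begin{equation}\label{eq:goal}
\norm{f-r}\;\le\;C\cdot\OPT_k(f),\qquad\text{where}\quad
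\OPT_k(f)=\inf_{r'\in\M_k}\norm{f-r'}
\end{equation}
and $\norm{\cdot}$ is the $H_2$-norm. The case $C=1$ is the $H_2$-optimal model reduction
problem~\cite{ML67,GAB08}. The same problem appears as least-squares design of recursive filters,
as least-squares fitting by decaying exponentials, and as best rational approximation in $H^2$.

Once the poles of $r$ are fixed, the problem is linear. Choosing the poles is a nonconvex problem
that can have many local minima. This separates the $H_2$-norm from the Hankel norm, for which a
singular value decomposition gives the exact optimum~\cite{AAK71,Glo84}. To our knowledge, it has
remained open whether \eqref{eq:goal} can be achieved in time polynomial in $n$ and $k$ with a
constant $C$, or even with a factor $C$ that depends only on $k$.

\subsection{Summary of Our Results}

We answer this question positively. Inputs have rational (real or complex) coefficients, and
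running times are measured in the bit length of the input.

\begin{theorem}[Model reduction]\label{thm:main}
There are an absolute constant $C$ and a deterministic polynomial-time algorithm that, given a
stable system $f$ and an integer $k\ge0$, returns $r\in\M_k$ with
$\norm{f-r}\le C\cdot\OPT_k(f)$. If $f$ is real, then so is $r$.
\end{theorem}

The constant produced by our proof is very large. A simpler algorithm, which solves one
semidefinite program, has an explicit guarantee.

\begin{theorem}[Trading order for error]\label{thm:bicriteria}
Let $1\le k\le k'$ and $\eps>0$. In time polynomial in the input length and $\log(1/\eps)$, one can
find $r\in\M_{k'}$, real if $f$ is real, with
\[
\norm{f-r}^2\;\le\;(1+\eps)\,\frac{k'+1}{k'+1-k}\,\OPT_k(f)^2 .
\]
\end{theorem}

Both theorems also hold for strictly proper systems in continuous time. Indeed, the map
$(A,x_0,c)\mapsto((I+A)(I-A)^{-1},\sqrt2(I-A)^{-1}x_0,c)$ induces an order-preserving linear
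isometry from stable continuous-time systems onto stable discrete-time systems.

Theorem~\ref{thm:main} rests on the main idea of Hegde, Indyk, and Schmidt~\cite{HIS}. They show
that an approximate solution of the error-minimizing (\emph{tail}) version of a projection problem
cannot replace exact projection in iterative recovery. It can do so when it is paired with an
approximate solution of the maximizing (\emph{head}) version, after the latter has been boosted to
outweigh the loss of the former. We use this scheme with the roles of error and model size
exchanged. Our head oracle removes a constant fraction of the removable states, and it multiplies
the error by a constant. Our tail oracle brings the error back to $3\,\OPT_k$, and it multiplies the
number of excess states by three. The excess order then converges geometrically to zero.

\subsection{Paper Outline}

Section~\ref{sec:prelim} collects the classical facts that we use. The remaining sections are as
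follows.

\paragraph{A negative result.} Section~\ref{sec:negative} shows that accuracy in the Hankel norm
gives no guarantee of the form \eqref{eq:goal}, even for systems of order two.

\paragraph{Reduction with approximate oracles.} Section~\ref{sec:framework} defines the two oracles
and analyzes their alternation. Section~\ref{sec:boosting} removes the condition that this analysis
places on their parameters.

\paragraph{The two oracles.} Section~\ref{sec:oracles} expresses $1/\OPT_k$ as the maximum of one
singular value over a linear family of Hankel matrices. We derive the head oracle from a local
search over this family, and the tail oracle from a semidefinite relaxation.

\subsection{Prior Work}

Meier and Luenberger~\cite{ML67} derived interpolation conditions for $H_2$-optimality. Gradient
methods~\cite{BCO91} and the iterative rational Krylov algorithm~\cite{GAB08} search for systems
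that satisfy these conditions, which do not imply global optimality. Algebraic methods find the
global optimum by computing all stationary points~\cite{HMC07,LAD23}. Their cost is exponential in
general; the method of \cite{HMC07} uses matrices of size $2^n$ to remove a single state. Balanced
truncation~\cite{Moo81} and Hankel-norm approximation~\cite{AAK71,Glo84} are efficient, but their
approximation factors in the $H_2$-norm are unbounded (Section~\ref{sec:negative}).

Approximation theory describes the \emph{rate} of rational approximation through Besov
spaces~\cite{Pek86,Pel03}. These results lose constant factors in the order, which can change the
error by an arbitrary factor. Min-max descriptions of the $H_2$-error appear in \cite{BS02}, and
\cite{BCQ16} derives computable lower bounds from them. For the related problem of fitting $k$
frequencies on a finite window, \cite{CKPS16} achieves a constant factor with an output that has
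polynomially more terms.

Several of our tools have earlier sources. Weighted Hankel-norm approximation goes back
to~\cite{LA85,TV94}, and trace relaxations of order constraints were proposed as a heuristic
in~\cite{FHB01}. Theorem~\ref{thm:bicriteria} has the same form as the bicriterion tail guarantee
in~\cite{HIS}. Our local search selects reproducing kernels greedily, as in~\cite{QW11}. It measures
progress by volumes, as in~\cite{GT01}, and Lemma~\ref{lem:gain} is a quantitative form of an
argument of Flanders~\cite{Fla62}. Lemma~\ref{lem:decay} combines the duality for $H^p$, $p<1$,
of~\cite{DRS69} with a theorem of Luecking~\cite{Lue87}.

\section{Preliminaries}\label{sec:prelim}

Let $\D$ be the open unit disk, and let $H^2$ be the Hilbert space of functions
$u=\sum_{t\ge0}u_tz^t$ with $\norm{u}^2=\sum_t\abs{u_t}^2<\infty$. For $a\in\D$, the function
$\kappa_a(z)=(1-\abs a^2)^{1/2}/(1-\bar az)$ has norm one. A \emph{Blaschke product} of degree $k$
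is a function $b(z)=\prod_{i=1}^k(z-a_i)/(1-\bar a_iz)$ with all $a_i\in\D$. Multiplication by $b$ is
an isometry of $H^2$, and $K_b=H^2\ominus bH^2$ has dimension $k$. We write
$\sigma_1\ge\sigma_2\ge\cdots$ for singular values.

We identify a system $f$ with the linear functional $f(u)=\sum_th_tu_t$ on $H^2$. Its norm as a
functional is its $H_2$-norm. The usual definition of order then takes the following form.

\begin{definition}[Order]
A system $f$ belongs to $\M_k$ if it vanishes on $bH^2$ for some Blaschke product $b$ of degree at
most $k$. The least such $k$ is $\ord f$. The \emph{excess order} of $f$ over $k$ is
$\exc_k(f)=\max(\ord f-k,0)$.
\end{definition}

All systems in this paper have finite order. If $f$ vanishes on $bH^2$, then $f(u)$ depends only on
finitely many derivatives of $u$ at the zeros of $b$. So $f(u)$ is defined for every analytic $u$
on $\D$. For analytic $w$, we write $f_w$ for the system $u\mapsto f(wu)$. For any system $f$ and
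Blaschke product $b$, the closest system to $f$ that vanishes on $bH^2$ is $f$ composed with the
orthogonal projection onto $K_b$. Its distance from $f$ is $\norm{f_b}$.

The \emph{Hankel form} of $f$ is the bilinear form $(g,h)\mapsto f(gh)$ on $H^2$. Its matrix is
$(h_{i+j})$, and we denote its singular values by $\sigma_i(f)$. The \emph{Hankel norm} is
$\sigma_1(f)$.

\begin{fact}[Adamjan, Arov, and Krein~\cite{AAK71}; see Chapter 4 of \cite{Pel03}]\label{fact:aak}
For every system $f$ and $k\ge0$, there is a Blaschke product $b$ of degree at most $k$ with
\[
\abs{f(bgh)}\le\sigma_{k+1}(f)\norm g\norm h\qquad\text{for all }g,h\in H^2 .
\]
The zeros of $b$ are the poles of the unique best approximation to $f$ from $\M_k$ in the Hankel
norm, which is given by an explicit formula in a singular vector pair for $\sigma_{k+1}(f)$. If $f$
is real, then $b$ has real coefficients.
\end{fact}

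Let $dA$ be area measure on $\D$ with total mass one, and let $d\lambda=(1-\abs a^2)^{-2}dA$.

\begin{fact}[Chapter 1 of \cite{HKZ00} and Chapter 1 of \cite{Dur70}]\label{fact:hardy}
(i) If $u$ is analytic and $\int\abs{u(a)}(1-\abs a^2)\,dA<\infty$, then
\[
u(z)=2\int_\D\frac{u(a)(1-\abs a^2)}{(1-\bar az)^3}\,dA(a).
\]
(ii) For $w\in H^2$, the radial maximal function $w^+(\zeta)=\sup_{0\le t<1}\abs{w(t\zeta)}$ has
$L^2$-norm $O(\norm w)$ on the unit circle.
\end{fact}

\begin{fact}[Luecking~\cite{Lue87}]\label{fact:luecking}
For $j\ge0$ and $0\le l<2^j$, let $Q_{j,l}$ be the set of $a\in\D$ with
$2^{-j-1}<1-\abs a\le2^{-j}$ and $\arg a\in2\pi2^{-j}[l,l+1)$. Let $\nu$ be a positive measure on
$\D$ and $0<p<\infty$. If $\Sigma_p=\sum_{j,l}(2^j\nu(Q_{j,l}))^p$ is finite, then
$\langle\Lambda g,g\rangle=\int\abs g^2d\nu$ defines a positive compact operator on $H^2$ with
$\tr\Lambda^p\le C_p\Sigma_p$.
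\end{fact}

For a function $m\ge0$, let $\Lambda_m$ be this operator for $d\nu=m(a)(1-\abs a^2)\,d\lambda$.
Since $\lambda(Q_{j,l})=O(1)$, H\"older's inequality gives
\begin{equation}\label{eq:schatten}
\tr\Lambda_m^p=O\Big(\int m^p\,d\lambda\Big)\qquad\text{for }p\in\{1,4\}.
\end{equation}

\section{A Negative Result}\label{sec:negative}

Fact~\ref{fact:aak} provides an exact projection onto $\M_k$ in the Hankel norm, so it is natural to
try this projection first. The following elementary example shows why it fails.

Fix $\gamma\ge1$. For $a\in(0,1)$, consider the system
\[
f(u)=u(0)+(\gamma+1)(1-a^2)\,u(a).
\]
The second term has norm $\eta=(\gamma+1)\sqrt{1-a^2}$, so $\OPT_1(f)\le\eta$. We take $a$ so close
to one that $\eta\le1/12$. The first term has Hankel norm one, so $\sigma_2(f)\le1$.

Let $r(u)=c\,u(p)$ be any element of $\M_1$ whose Hankel-norm error is within a factor $\gamma$ of
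optimal. Since $f(\kappa_a^2)\ge\gamma+1$, we have $\abs{r(\kappa_a^2)}\ge1$. Suppose that
$\norm{f-r}\le1/4$. Then $r$ is within $1/3$ of the system $u\mapsto u(0)$, which gives
$\abs{c-1}\le1/3$ and $\abs{cp}\le1/3$. Hence $\abs p\le1/2$ and
$\abs{r(\kappa_a^2)}\le\frac{16}{3}(1-a^2)<1$, a contradiction.

Therefore $\norm{f-r}/\OPT_1(f)\ge1/(4\eta)$, which tends to infinity as $a\to1$. The example also
covers balanced truncation, whose Hankel-norm error here is at most $2\sigma_2(f)$.

\section{Model Reduction with Approximate Oracles}\label{sec:framework}

We now define our analogues of the oracles of~\cite{HIS}. The first approximately maximizes the
number of states that are removed within a given error.

\begin{definition}[Head oracle]\label{def:head}
A $(\theta,c_H)$-head oracle maps a system $r$ and an integer $k\ge0$ to a system $r'=H(r,k)$ with
\[
\exc_k(r')\le\theta\exc_k(r)\qquad\text{and}\qquad\norm{r-r'}\le c_H\OPT_k(r).
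\]
\end{definition}

The second approximately minimizes the error. It receives the current iterate as a hint. It is
allowed to fail, but only when an order well below $k$ is already good enough.

\begin{definition}[Tail oracle]\label{def:tail}
Let $d\ge1$. A $(d,c_T)$-tail oracle receives systems $f$ and $r$ and an integer $k\ge0$ with
$j=\exc_k(r)\ge1$. It returns $r'=T(f,r,k)$ such that $\exc_k(r')\le dj$ and at least one of the
following holds.
\begin{description}
\item[Case 1:] $\norm{f-r'}\le c_T\OPT_k(f)$.
\item[Case 2:] $j\le k$ and $\OPT_{k-j}(f)\le c_T\big(\norm{f-r}+\OPT_k(f)\big)$.
\end{description}
\end{definition}

Algorithm~\ref{alg:main} does not know which case occurs, so it prepares for both.

\begin{algorithm}[ht]
\caption{Model reduction with approximate oracles}\label{alg:main}
\begin{algorithmic}[1]
\Function{Reduce}{$f,k$}
\State $r\gets f$, \ $\mathcal C\gets\emptyset$
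\While{$\exc_k(r)\ge1$}
  \State $j\gets\exc_k(r)$
  \If{$j\le k$} add $H(r,k-j)$ to $\mathcal C$ \label{line:candidate}\EndIf
  \State $r\gets H(T(f,r,k),k)$
\EndWhile
\State \textbf{return} the element of $\mathcal C\cup\{r\}$ closest to $f$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Geometric convergence of the order]\label{thm:framework}
Suppose that $\theta d\le1/2$ and $\ord f=n\ge1$. Then \textsc{Reduce} stops after at most
$1+\log_2n$ iterations and returns $r\in\M_k$ with $\norm{f-r}\le C\cdot\OPT_k(f)$, where
\[
K=c_T+c_H(1+c_T),\qquad C=K+c_H\big(K+c_T(K+1)\big).
\]
\end{theorem}
\begin{proof}
An iteration replaces the excess order $j$ by an integer that is at most $\theta dj\le j/2$. This
bounds the number of iterations. In line~\ref{line:candidate} we have $\exc_{k-j}(r)=2j$ and
$\theta\le1/2$, so every element of $\mathcal C$ lies in $\M_k$.

Let $\delta=\OPT_k(f)$. We claim that $\norm{f-r}\le K\delta$ as long as all calls to $T$ have
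satisfied Case 1. This is true initially. If $r'=T(f,r,k)$ satisfies Case 1, then
$\OPT_k(r')\le(1+c_T)\delta$ by the triangle inequality, and so
\[
\norm{f-H(r',k)}\le c_T\delta+c_H(1+c_T)\delta=K\delta .
\]
If Case 1 always holds, the final $r$ proves the theorem.

Otherwise, consider the first iteration in which Case 1 fails. At its start we have
$\norm{f-r}\le K\delta$. Case 2 gives $j\le k$ and
\[
\OPT_{k-j}(r)\le\norm{f-r}+\OPT_{k-j}(f)\le\big(K+c_T(K+1)\big)\delta .
\]
Hence the system added to $\mathcal C$ in this iteration is within $C\delta$ of $f$.
\end{proof}

\section{Stronger Head Oracles via Boosting}\label{sec:boosting}

Our oracles will have $\theta=2/3$ and $d=3$, which violates the condition $\theta d\le1/2$.
Following~\cite{HIS}, we repair this by applying the head oracle repeatedly to what it leaves
behind.

\begin{theorem}\label{thm:boost}
Let $H$ be a $(\theta,c_H)$-head oracle. Put $r_0=r$ and $r_{i+1}=H(r_i,k)$. Then
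$(r,k)\mapsto r_t$ is a $(\theta^t,(1+c_H)^t-1)$-head oracle.
\end{theorem}
\begin{proof}
The bound on the excess order is immediate. Let $\delta_i=\OPT_k(r)+\norm{r-r_i}$. Then
$\OPT_k(r_i)\le\delta_i$, so $\delta_{i+1}\le\delta_i+\norm{r_i-r_{i+1}}\le(1+c_H)\delta_i$. The
claim follows because $\delta_0=\OPT_k(r)$.
\end{proof}

Boosting alone would need $t=\Theta(\log n)$ rounds to guarantee order $k$, and its error bound
would be polynomial in $n$. With the tail oracle, a constant $t$ suffices.

\section{Oracles for Linear Systems}\label{sec:oracles}

Throughout this section, $f$ is a system of order $n$ and $0\le k<n$. Let $B$ be the Blaschke
product of degree $n$ such that $f$ vanishes on $BH^2$. For analytic $u$, let $Pu$ be the unique
element of $K_B$ that is congruent to $u$ modulo $B$. On $H^2$, the map $P$ is the orthogonal
projection onto $K_B$. We fix an orthonormal basis of $K_B$ and identify $K_B$ with
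$\mathbb C^n$. The elements of $K_B$ are rational functions without poles in the closed disk.

\subsection{Certificates of Low Order}

Let $\omega(u)$ be the sum of the residues of $u/B$ in $\D$. For $g\in K_B$ and $h\in H^2$,
integration over the circle gives $\omega(gh)=\langle h,\overline{zg}B\rangle$. The function
$\overline{zg}B$ lies in $H^2$ because $g\perp BH^2$, and its norm is $\norm g$. Therefore
\begin{equation}\label{eq:omega}
\norm{\omega_u}=\norm{Pu}\qquad\text{for every analytic }u .
\end{equation}
Counting dimensions shows that $f=\omega_F$ for some $F\in K_B$. The functions $F$ and $B$ have no
common zero, since otherwise $\ord f<n$. So there is $\Psi\in K_B$ with $\Psi F\equiv1$ modulo $B$.

\begin{definition}[Dual system and certificates]
The \emph{dual} of $f$ is the system $\ell=\omega_\Psi$. For $w\in K_B$, let $\Gamma(w)$ be the
symmetric $n\times n$ matrix with $h^T\Gamma(w)g=\ell(wgh)$ for $g,h\in K_B$. For a positive
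semidefinite matrix $W=\sum_iw_iw_i^*$, let
\[
G(W)=\sum_i\Gamma(w_i)^*\Gamma(w_i).
\]
We say that $W$ \emph{certifies order $k$} if at least $n-k$ eigenvalues of $G(W)$ are at least one.
\end{definition}

The matrix $\Gamma(w)$ is linear in $w$, so $G(W)$ is well defined and linear in $W$. The singular
values of $\Gamma(w)$ are $\sigma_1(\ell_w),\dots,\sigma_n(\ell_w)$. By \eqref{eq:omega},
\begin{equation}\label{eq:gamma}
\norm{\Gamma(w)Pg}=\norm{P(\Psi wg)}\qquad\text{for }g\in H^2 .
\end{equation}
The next two lemmas convert between approximations and certificates.

\begin{lemma}\label{lem:tocert}
Let $r$ vanish on $bH^2$, where $\deg b\le k$, and let $w=P(Fb)$. Then $\norm w\le\norm{f-r}$, and
$ww^*$ certifies order $k$.
\end{lemma}
\begin{proof}
By \eqref{eq:omega}, $\norm w=\norm{f_b}=\norm{(f-r)_b}\le\norm{f-r}$. The functions $g\in H^2$ with
$bg\in K_B$ form a space of dimension at least $n-k$. For such $g$, \eqref{eq:gamma} gives
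$\norm{\Gamma(w)Pg}=\norm{P(bg)}=\norm g\ge\norm{Pg}$. In particular, $P$ is injective on this
space. Hence $\sigma_{n-k}(\Gamma(w))\ge1$.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Suppose that $W$ certifies order $k$, and let $\eps>0$. Then one spectral factorization and one
application of Fact~\ref{fact:aak} give $r\in\M_k$ with $\norm{f-r}^2\le(1+\eps)\tr W$.
\end{lemma}
\begin{proof}
Write $W=\sum_iw_iw_i^*$. By the Fej\'er--Riesz theorem, there is a rational function $v$ without
zeros or poles in the closed disk such that
\[
\abs v^2=\sum_i\abs{w_i}^2+\eps\tr W\qquad\text{on the unit circle.}
\]
Then $\norm v^2=(1+\eps)\tr W$. Let $E\subseteq K_B$ be spanned by the top $n-k$ eigenvectors of
$G(W)$. The functions $g\in H^2$ for which $x=P(Fg/v)$ lies in $E$ form a subspace of codimension at
most $k$. For these $g$, Equations~\eqref{eq:omega} and \eqref{eq:gamma} give
\[
\sup_{\norm h=1}\abs{f(gh/v)}^2=\norm x^2\le\sum_i\norm{\Gamma(w_i)x}^2
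=\sum_i\norm{P(w_ig/v)}^2\le\sum_i\norm{w_ig/v}^2\le\norm g^2 .
\]
Thus $\sigma_{k+1}(f_{1/v})\le1$. Fact~\ref{fact:aak} yields $b$ of degree at most $k$ with
$\abs{f(bgh/v)}\le\norm g\norm h$ for all $g$ and $h$. Setting $g=v$ shows that
$\norm{f_b}\le\norm v$. We take $r$ to be the closest system to $f$ that vanishes on $bH^2$.
\end{proof}

Unless stated otherwise, we round with $\eps=1$. Letting $\eps\to0$ in the two lemmas gives
\begin{equation}\label{eq:minmax}
\OPT_k(f)^2=\min\{\tr W: W\text{ certifies order }k\},\qquad
\frac1{\OPT_k(f)}=\max_{\norm w=1}\sigma_{n-k}(\Gamma(w)).
\end{equation}
In particular, some $w_\star$ with $\norm{w_\star}=\OPT_k(f)$ satisfies
$\sigma_{n-k}(\Gamma(w_\star))\ge1$.

\subsection{Head Approximation Algorithm}

By \eqref{eq:minmax}, removing $\rho$ states at small cost amounts to finding a unit vector $w$ for
which $\sigma_\rho(\Gamma(w))$ is large. We build $w$ from the kernels $\kappa_a$. Our first lemma
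will show that a useful kernel always exists. The decay rate $1/\sqrt i$ is essential here: any
slower rate would make $c_H$ depend on $n$.

\begin{lemma}\label{lem:decay}
There is an absolute constant $C_0\ge1$ with the following property. Let $\varphi$ be a system and
$\beta=\sup_{a\in\D}\abs{\varphi(\kappa_a^3)}$. Then $\sigma_i(\varphi_w)\le C_0\beta/\sqrt i$ for
every unit vector $w\in H^2$ and every $i\ge1$.
\end{lemma}
\begin{proof}
Let $g,h\in H^2$. Fact~\ref{fact:hardy}(i) applies to $u=wgh$ and reads
$u=2\int u(a)(1-\abs a^2)^{-1/2}\kappa_a^3\,dA(a)$. We may apply $\varphi$ under the integral,
because $\varphi$ is a finite combination of derivatives at points of $\D$. Put
$m(a)=\abs{w(a)}(1-\abs a^2)^{1/2}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:formbound}
\abs{\varphi(wgh)}\le2\beta\int\abs{wgh}\,(1-\abs a^2)^{-1/2}\,dA
\le2\beta\,\langle\Lambda_mg,g\rangle^{1/2}\langle\Lambda_mh,h\rangle^{1/2}.
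\end{equation}

Next we bound the level sets of $m$. If $a$ lies on the radius through $\zeta$ and $m(a)>t$, then
$1-\abs a^2>t^2/w^+(\zeta)^2$. The integral of $2x(1-x^2)^{-2}$ over the corresponding values
$x=\abs a$ is at most $w^+(\zeta)^2/t^2$. Averaging over $\zeta$ and using
Fact~\ref{fact:hardy}(ii), we get $\lambda\{m>t\}=O(t^{-2})$ for all $t>0$.

Split $m=m'+m''$, where $m'$ is the part of $m$ on $\{m>i^{-1/2}\}$. The level set bound gives
$\int m'\,d\lambda=O(\sqrt i)$ and $\int(m'')^4\,d\lambda=O(1/i)$. By \eqref{eq:schatten},
\[
\sigma_{2i-1}(\Lambda_m)\le\sigma_i(\Lambda_{m'})+\sigma_i(\Lambda_{m''})
\le\frac{\tr\Lambda_{m'}}{i}+\Big(\frac{\tr\Lambda_{m''}^4}{i}\Big)^{1/4}=O(i^{-1/2}).
\]
By \eqref{eq:formbound}, the Hankel form of $\varphi_w$ has norm $O(\beta/\sqrt i)$ when both
arguments are orthogonal to the top $2i-2$ eigenvectors of $\Lambda_m$. Hence
$\sigma_{4i-3}(\varphi_w)=O(\beta/\sqrt i)$. The lemma follows because singular values are
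nonincreasing.
\end{proof}

We measure progress with the potential
\[
\Phi(X)=\prod_{i=1}^\rho\max(\sigma_i(X),1).
\]
It bounds the modulus of every minor of $X$ of order at most $\rho$, in any pair of orthonormal
bases. Also, $\Phi(cX)\ge c^\rho\Phi(X)$ for $0<c\le1$. The next lemma says that $\Phi$ grows under a
perturbation that is large in a direction where $X$ is small.

\begin{lemma}\label{lem:gain}
Let $X$ and $Y$ be $n\times n$ matrices with $\sigma_\rho(X)\le1$. Let $x$ and $y$ be vectors such
that $\norm x$, $\norm y$, $\norm{X^*x}$, and $\norm{Xy}$ are all at most one. Then some $\zeta$ with
$\zeta^{\rho+1}=1$ satisfies
\[
\Phi(X+\zeta Y)\ge\tfrac18\abs{x^*Yy}\,\Phi(X).
\]
\end{lemma}
\begin{proof}
After unitary changes of basis, $X=\diag(\Sigma,\Sigma')$, where $\Sigma$ contains the $p\le\rho-1$
singular values that exceed one. Then $\Phi(X)=\det\Sigma$. Let $X_{11},X_{12},X_{21},X_{22}$ be the
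corresponding blocks of $X+zY$, viewed as functions of $z$. Put $\pi(z)=\det X_{11}/\det\Sigma$ and
\[
Q_1=X_{11}^{-1},\qquad Q_2=X_{11}^{-1}X_{12},\qquad Q_3=X_{21}X_{11}^{-1},\qquad
Q_4=X_{22}-X_{21}X_{11}^{-1}X_{12}.
\]
(If $p=0$, then $\pi=1$ and only $Q_4$ is present.) Let $\mu$ be the maximum of
$\Phi(X+\zeta Y)/\Phi(X)$ over the roots of unity in the statement.

Fix unit vectors $\alpha$ and $\alpha'$, and extend them to orthonormal bases of their blocks. By
Cramer's rule and Schur's determinant formula, $\det X_{11}\cdot\alpha^*Q_i\alpha'$ is then a minor
of $X+zY$, up to a constant of modulus one. The orders of these minors are $p-1$, $p$, $p$, and
$p+1$. So $\pi$ and $\pi\cdot\alpha^*Q_i\alpha'$ are polynomials of degree at most $\rho$ that are
bounded by $\mu$ at all $(\rho+1)$-th roots of unity. By Fourier inversion, their coefficients are
bounded by $\mu$. Thus $\abs{\pi'(0)}\le\mu$ and $\norm{(\pi Q_i)'(0)}\le\mu$. Since $\pi(0)=1$ and
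$\norm{Q_i(0)}\le1$, we obtain $\norm{Q_i'(0)}\le2\mu$.

These four derivatives are $-\Sigma^{-1}Y_{11}\Sigma^{-1}$, $\Sigma^{-1}Y_{12}$,
$Y_{21}\Sigma^{-1}$, and $Y_{22}$. Up to sign, they are the blocks of $\Delta^{-1}Y\Delta^{-1}$,
where $\Delta=\diag(\Sigma,I)$. Hence $\norm{\Delta^{-1}Y\Delta^{-1}}\le4\mu$. Finally,
$\norm{\Delta y}^2\le\norm{Xy}^2+\norm y^2\le2$, and likewise $\norm{\Delta x}^2\le2$. Therefore
$\abs{x^*Yy}\le8\mu$.
\end{proof}

Algorithm~\ref{alg:head} is the resulting local search. It starts from the threshold $\tau$, the
Frobenius norm of the trilinear form $(w,g,h)\mapsto\ell(wgh)$ on $K_B$. Note that
$\norm{\Gamma(w)}\le\tau\norm w$, so $\tau\ge1/\OPT_k(f)$. On inputs of order at most $k$, the
algorithm simply returns its input.

\begin{algorithm}[ht]
\caption{Head approximation by local search}\label{alg:head}
\begin{algorithmic}[1]
\Function{Prune}{$f,k$}
\State $\rho\gets\lceil(n-k)/3\rceil$, \ $s\gets\tau$, \ $w\gets$ any unit vector in $K_B$
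\While{$\sigma_\rho(\Gamma(w))<s$}
  \State $b\gets$ the Blaschke product of Fact~\ref{fact:aak} for $\ell_w$, of degree at most $\rho-1$
  \State find $a\in\D$ with $\abs{\ell(b^2\kappa_a^3)}\ge\frac12\sup_{a'}\abs{\ell(b^2\kappa_{a'}^3)}$
         \label{line:atom}
  \State $u\gets$ the component of $P\kappa_a$ orthogonal to $w$
  \State $w_\zeta\gets$ the unit vector along $w+\zeta u/\sqrt\rho$, for each $\zeta$ with $\zeta^{\rho+1}=1$
  \If{$\Phi(\Gamma(w_\zeta)/s)\ge2\,\Phi(\Gamma(w)/s)$ for some $\zeta$}
    \State $w\gets w_\zeta$
  \Else
    \State $s\gets s/2$
  \EndIf
\EndWhile
\State \textbf{return} the rounding of $ww^*/s^2$ to order $n-\rho$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:head}
\textsc{Prune} is a $(2/3,\,200C_0)$-head oracle. It stops after $O(n\log(2\tau\norm f))$
iterations.
\end{theorem}
\begin{proof}
Let $\delta=\OPT_k(f)$. We first show that $s$ is not halved in any iteration with
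$s\le1/(66C_0\delta)$.

Let $\beta$ be the supremum in line~\ref{line:atom}, and let $w'$ attain the maximum in
\eqref{eq:minmax}. Restricting one argument of the Hankel form of $\ell_{w'}$ to $b^2H^2$ gives the
Hankel form of $\ell_{b^2w'}$. This subspace has codimension at most $2\rho-2$. Since
$3\rho-2\le n-k$, Lemma~\ref{lem:decay} with $\varphi=\ell_{b^2}$ yields
\[
\frac1\delta=\sigma_{n-k}(\ell_{w'})\le\sigma_{3\rho-2}(\ell_{w'})
\le\sigma_\rho(\ell_{b^2w'})\le\frac{C_0\beta}{\sqrt\rho}.
\]
Hence $\beta\ge66s\sqrt\rho$.

Let $y=P(b\kappa_a)$. Then $\norm y\le1$, and $\norm{\Gamma(w)y}\le\sigma_\rho(\Gamma(w))<s$ by the
choice of $b$. We have $u=P\kappa_a-cw$ with $\abs c\le1$, so
\[
\abs{y^T\Gamma(u)y}\ge\abs{\ell(b^2\kappa_a^3)}-\abs{y^T\Gamma(w)y}\ge\beta/2-s\ge32s\sqrt\rho .
\]
Apply Lemma~\ref{lem:gain} with $X=\Gamma(w)/s$, $Y=\Gamma(u)/(s\sqrt\rho)$, and $x=\bar y$. The
condition on $x$ holds because $X$ is symmetric. We obtain $\zeta$ with
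$\Phi(X+\zeta Y)\ge4\Phi(X)$. Since $u\perp w$, the squared norm of $w+\zeta u/\sqrt\rho$ lies
between $1$ and $1+1/\rho$. Normalizing this vector therefore divides the potential by at most
$(1+1/\rho)^{\rho/2}<1.65$. So the potential more than doubles, and $s$ is not halved.

It follows that $s\ge1/(132C_0\delta)$ throughout. As $\delta\le\norm f$, the threshold is halved
$O(\log(2\tau\norm f))$ times. The potential $\Phi(\Gamma(w)/s)$ lies between $1$ and
$(\tau/s)^\rho$. It does not decrease when $s$ is halved, and it at least doubles in all other
iterations. This bounds the number of iterations.

At the end, $ww^*/s^2$ certifies order $n-\rho$. By Lemma~\ref{lem:round}, the output has error at
most $\sqrt2/s\le200C_0\delta$. Its excess order is at most $n-k-\rho\le\frac23(n-k)$.
\end{proof}

\subsection{Tail Approximation Algorithm}

Counting the eigenvalues of $G(W)$ that are below one is not a convex constraint. We instead bound
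the total amount by which they fall short. For a subspace $U\subseteq K_B$, let $G(W)|_U$ be the
compression of $G(W)$ to $U$. For an integer $j\ge1$, consider the semidefinite program
\begin{equation}\label{eq:sdp}
\text{minimize }\tr W\quad\text{subject to}\quad
W\succeq0,\quad Z\succeq0,\quad G(W)|_U+Z\succeq I_U,\quad\tr Z\le j .
\end{equation}

\begin{lemma}\label{lem:sdp}
Let $(W,Z)$ be feasible for \eqref{eq:sdp}, and let $j\le j'<\dim U$. Then
$\frac{j'+1}{j'+1-j}\,W$ certifies order $n-\dim U+j'$.
\end{lemma}
\begin{proof}
Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $G(W)|_U$. In the corresponding eigenbasis,
$Z_{ii}\ge\max(1-\mu_i,0)$. Thus $(j'+1)(1-\mu_{j'+1})\le j$. So at least $\dim U-j'$ eigenvalues of
the compression are at least $1-j/(j'+1)$. By interlacing, the same is true of $G(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
If $k'\ge n$, return $f$. Otherwise, solve \eqref{eq:sdp} with $U=K_B$ and $j=k$. Let $\Pi_\star$ be
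the projection onto the top $n-k$ eigenvectors of $G(w_\star w_\star^*)$. The pair
$(w_\star w_\star^*,I-\Pi_\star)$ is feasible, so the optimal value is at most $\OPT_k(f)^2$. Now
apply Lemma~\ref{lem:sdp} with $j'=k'$, and then Lemma~\ref{lem:round}. Real systems and the running
time are treated in Section~\ref{sec:together}.
\end{proof}

This relaxation cannot by itself prove Theorem~\ref{thm:main}, because its gap is unbounded. To see
this, let $n=2^p$, $B=z^n$, and $k=n-1$. Set $\ell(z^t)=2^{-i/2}$ if $t=2^i-1$ with $0\le i\le p$,
and $\ell(z^t)=0$ otherwise. As $\ell(z^{n-1})\ne0$, this is the dual of a system $f$ of order $n$.
We have
\[
\abs{\ell(\kappa_a^3)}\le(1-\abs a^2)^{3/2}\sum_i2^{3i/2}\abs a^{2^i-1}=O(1),
\]
so $\OPT_k(f)=\Omega(1)$ by Lemma~\ref{lem:decay} and \eqref{eq:minmax}. For the constant function
$w=1$, however, $\tr G(ww^*)=p+1$. Hence $W=ww^*/(p+1)$ and $Z=I-G(W)$ are feasible, with value
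$1/(p+1)$.

For a tail oracle, the loss in order must be proportional to the excess $j$ of the hint, which may
be far smaller than $k$. Algorithm~\ref{alg:tail} achieves this by restricting the program to the
subspace on which the hint has already succeeded.

\begin{algorithm}[ht]
\caption{Tail approximation by semidefinite programming}\label{alg:tail}
\begin{algorithmic}[1]
\Function{Refit}{$f,r,k$}
\State $j\gets\exc_k(r)$
\If{$k+3j\ge n$} \textbf{return} $f$ \EndIf
\State $w\gets$ the vector of Lemma~\ref{lem:tocert} for $r\in\M_{k+j}$
\State $U\gets$ the span of the top $n-k-j$ eigenvectors of $G(ww^*)$
\State $W\gets$ an optimal solution of \eqref{eq:sdp} for $U$ and $j$
\State \textbf{return} the rounding of $2W$ to order $k+3j$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tail}
\textsc{Refit} is a $(3,3)$-tail oracle.
\end{theorem}
\begin{proof}
If $k+3j\ge n$, then the output $f$ has excess at most $3j$ and satisfies Case 1. Assume that
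$k+3j<n$. The program is feasible, because $G(FF^*)=I$ by \eqref{eq:gamma}. By Lemma~\ref{lem:sdp}
with $j'=2j$, the matrix $2W$ certifies order $k+3j$. So the output $r'$ satisfies
$\exc_k(r')\le3j$ and $\norm{f-r'}^2\le4\tr W$.

Let $\Pi$ be the projection onto $U$, and let $\Pi_\star$ be as above. Then $G(ww^*)\succeq\Pi$ and
$G(w_\star w_\star^*)\succeq\Pi_\star$. Let $U_0\subseteq U$ be spanned by the eigenvectors of
$\Pi_\star|_U$ with eigenvalues below $1/2$, and let $\Pi_0$ be the projection onto $U_0$. The
dimension of $U_0$ decides which case of Definition~\ref{def:tail} we obtain.

\smallskip\noindent\emph{Case 1:} $\dim U_0<j$. On $U$ we have
$G(2w_\star w_\star^*)|_U\succeq2\Pi_\star|_U\succeq I_U-\Pi_0$. Hence
$(2w_\star w_\star^*,\Pi_0)$ is feasible, and $\tr W\le2\OPT_k(f)^2$. This gives
$\norm{f-r'}\le\sqrt8\,\OPT_k(f)$.

\smallskip\noindent\emph{Case 2:} $\dim U_0\ge j$. Let the columns of $V$ consist of an orthonormal
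basis of $U_0$ followed by one of the range of $\Pi_\star$. The diagonal blocks of $V^*V$ are
identities, and its off-diagonal blocks have norm at most $1/\sqrt2$. So all eigenvalues of $V^*V$
are at least $1-1/\sqrt2>1/4$. Consequently, $VV^*=\Pi_0+\Pi_\star$ has at least $n-k+j$ eigenvalues
above $1/4$. It follows that $j\le k$ and that $4(ww^*+w_\star w_\star^*)$ certifies order $k-j$. By
\eqref{eq:minmax} and Lemma~\ref{lem:tocert},
\[
\OPT_{k-j}(f)\le2(\norm w+\norm{w_\star})\le2\big(\norm{f-r}+\OPT_k(f)\big).\qedhere
\]
\end{proof}

\subsection{The Full Algorithm}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ord f\le k$, return $f$. Otherwise, let $H$ be \textsc{Prune} boosted with $t=5$, and let $T$
be \textsc{Refit}. By Theorems~\ref{thm:boost}, \ref{thm:head}, and \ref{thm:tail}, the parameters
$c_H$ and $c_T$ are absolute constants, and $\theta d=3(2/3)^5<1/2$. Theorem~\ref{thm:framework}
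gives the approximation guarantee.

\paragraph{Real systems.} If $f$ is real, choose a basis of $K_B$ that consists of functions with
real coefficients. Rounding a real matrix $W$ then gives a real system: the function
$\sum_i\abs{w_i}^2$ is symmetric under conjugation, so $v$ and $b$ can be taken real. Let $w$ be the
vector of Lemma~\ref{lem:tocert} for the output of \textsc{Reduce}. The real matrix
$ww^*+\bar w\bar w^*$ certifies order $k$, and rounding it increases the error by a factor of at most
two. In Theorem~\ref{thm:bicriteria} nothing is lost, because the program is invariant under
conjugation and so has a real optimal solution.

\paragraph{Running time.} Consider an oracle call whose input has bit length $L$. Exact arithmetic
gives the monic polynomial $q$ whose roots are the poles of the system. We have $B=q/\tilde q$ and
$K_B=\{p/\tilde q:\deg p<n\}$, where $\tilde q(z)=z^n\overline{q(1/\bar z)}$. The Gram matrix of the
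functions $z^t/\tilde q$ solves a linear system with rational data, and $F$, $\Psi$, and $\ell$ come
from polynomial arithmetic modulo $q$. Hence $\Gamma$ is computable to any precision, and $\tau$,
$\norm f$, and $1/\OPT_k(f)$ are at most $2^{\poly(L)}$. By root separation bounds, the poles are at
distance at least $2^{-\poly(L)}$ from the circle. In particular, \textsc{Prune} makes $\poly(L)$
iterations.

Apart from square roots and roots of unity, four operations are not rational. Each can be performed
with error $2^{-\poly(L)}$ in polynomial time.
\begin{enumerate}
\item \emph{Eigenvalue and singular value decompositions.} A small backward error suffices. No
spectral gap is needed, since the analysis uses $U$ only through its dimension and the inequality
$G(ww^*)\succeq\Pi$.
\item \emph{The program \eqref{eq:sdp}.} It is strictly feasible at $W=2FF^*+I$ with $Z$ a small
multiple of the identity, and we may add the bound $\tr W\le2\norm f^2+2n$. So the ellipsoid method
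applies~\cite{GLS88}.
\item \emph{The functions $v$ and $b$.} The zeros of $v$ are roots of one polynomial, which is
bounded away from zero on the circle. The zeros of $b$ come from one eigenvector of a rational
matrix and the roots of one polynomial. All are algebraic numbers of polynomial degree and
polynomial logarithmic height, and can be approximated in polynomial time~\cite{BPR06}. We replace
them by nearby Gaussian rationals, keeping conjugate symmetry in the real case. The bound in
Fact~\ref{fact:aak} depends only on $b$ modulo $B$, which is a $2^{\poly(L)}$-Lipschitz function of
the zeros of $b$.
\item \emph{Line~\ref{line:atom} of \textsc{Prune}.} The squared objective is a rational function of
degree $O(n)$ in the two real variables $\operatorname{Re}a$ and $\operatorname{Im}a$. Maximizing
it over the disk is a real algebraic problem in fixed dimension~\cite{BPR06}.
\end{enumerate}
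These errors do not affect any bound on the order, since the degree of $b$ is always prescribed.
They change the error bounds by factors arbitrarily close to one, and the doubling test in
\textsc{Prune} has the margin $4/1.65>2$.

Finally, bit lengths do not grow over the iterations. We round $w$ to a fixed polynomial precision
in every iteration of \textsc{Prune}. In \textsc{Refit}, we round $W$ to a precision that depends
only on the original input $f$. Every system computed by \textsc{Reduce} is therefore obtained from
$f$ and at most one such $W$ by a constant number of polynomial-time calls.
\end{proof}

\section{Conclusions}

We have shown that $H_2$-optimal model reduction for systems with one input and one output has a
polynomial-time constant-factor approximation that respects the order constraint. The algorithm
alternates a semidefinite program, which controls the error, with a boosted local search, which
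controls the order.

Our constant and our running time are far from practical, and we have not tried to optimize them. We
do not know whether the factor $1+\eps$ is achievable in polynomial time at order $k$, or whether the
exact problem is NP-hard. Systems with several inputs and outputs also remain open, because our dual
system relies on inverting a scalar numerator.

\end{document}
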